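\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title[Simple waves and $H^{7/4}$ ill-posedness]{A simple-wave proof of $H^{\frac74}(\mathbb{R}^2)$ ill-posedness for the 2D ideal MHD system and compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of An, Chen and Yin on the low-regularity ill-posedness of the 2D ideal compressible MHD system and the 2D compressible Euler equations. One explicit simple wave replaces the decomposition of waves and the bootstrap argument. The proof also gives instantaneous shock formation in the isotropic endpoint space: for every small $\eta>0$, there are smooth data of size $O(\eta)$ in $H^{\frac74}(\R^2)$ which form a shock at time $\eta$.
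\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}
Ideal magnetohydrodynamics (MHD) governs an inviscid, perfectly conducting gas together with the magnetic field that it carries. This paper concerns the failure of local well-posedness for rough data in two space dimensions. For the density $\varrho>0$, the velocity $u=(u_1,u_2)$, the magnetic field $H=(H_1,H_2)$ and the entropy $S$, the equations are
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_t\varrho+\nabla\cdot(\varrho u)=0,\\
&\varrho(\partial_t+u\cdot\nabla)u+\nabla p+\frac{\mu_0}{2}\nabla|H|^2-\mu_0H\cdot\nabla H=0,\\
&(\partial_t+u\cdot\nabla)H-H\cdot\nabla u+H\,\nabla\cdot u=0,\\
&(\partial_t+u\cdot\nabla)S=0,
\end{aligned}\right.
\end{equation}
with the constraint $\nabla\cdot H=0$. The pressure is $p=Ae^S\varrho^\gamma$, and $\mu_0>0$, $A>0$, $\gamma>1$ are constants. Setting $H\equiv0$ gives the compressible Euler equations
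\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\partial_t\varrho+\nabla\cdot(\varrho u)=0,\\
&\varrho(\partial_t+u\cdot\nabla)u+\nabla p=0,\\
&(\partial_t+u\cdot\nabla)S=0.
\end{aligned}\right.
\end{equation}
We work near the equilibrium $\varrho=1$, $u=0$, $H=(\kappa,0)$, $S=0$, where
\begin{equation}\label{kappa}
\mu_0\kappa^2<A\gamma .
\end{equation}

For $\kappa^2\ll\min\{A\gamma/\mu_0,1\}$, including $\kappa=0$, An--Chen--Yin \cite[Theorem 1.1]{ACY} constructed smooth perturbations of this equilibrium which form a shock, with blow-up of the $H^1$ norm, at times $T_\eta^*\to0$. Their perturbations tend to zero in $H^s$ for $s<\frac74$ and in the anisotropic spaces $H^{\frac74-\epsilon,\epsilon}$. In $H^{\frac74}$ itself they obtained vanishing data which form a shock in finite time, but without $T_\eta^*\to0$. We prove all of these statements with a single family of explicit solutions. For this family, the $H^{\frac74}$ norm of the data and the shock time both tend to zero.

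\subsection{Background and history}
Smith--Tataru \cite{ST} proved that 2D quasilinear wave equations are locally well-posed in $H^s$ for $s>\frac74$. Zhang \cite{Zhang1,Zhang2} reached the same exponent for the velocity and density of 2D isentropic Euler flows, under additional assumptions on the vorticity.

The counterexamples go back to Lindblad \cite{Lind96,Lind98}, who worked in three dimensions. He took data that depend on one variable inside a ball and have logarithmically large slope near a boundary point, and he solved model equations explicitly in the domain of dependence. We follow this plan. In two dimensions, Liu--Wang \cite{LW} showed that Lindblad's profile on a disc extends to a function in $H^{\frac74}(\R^2)$, and deduced endpoint ill-posedness for semilinear wave equations. We use the same disc. Ohlmann \cite{Ohl} treated a 2D quasilinear model equation with a logarithmic loss of regularity. For MHD and Euler, An--Chen--Yin proved ill-posedness in 3D \cite{ACY3} and in 2D \cite{ACY} by means of John's decomposition of waves \cite{John}.

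The tools used below are classical. Simple waves and their breakdown go back to Riemann \cite{Riemann}; see also \cite{CF,Majda}. Our wave contains a centered compression wave, a device that Chiodaroli--De Lellis--Kreml \cite{CDK} used to study non-uniqueness of weak solutions. Our data are sums of bumps on boxes of Knapp type. The gain from spreading a critical norm over many scales is familiar, for instance from Bourgain--Li \cite{BL}; here it takes the place of the extension lemma of \cite{LW}. Local uniqueness is proved by the energy method of Friedrichs \cite{Fri}.

\subsection{Main results}
As in \cite{ACY}, let $\Phi=(u_1,u_2,\varrho-1,H_2,S)$ and
\[
\|g\|_{H^{s_1,s_2}}^2=\int_{\R^2}(1+\xi_1^2)^{s_1}(1+\xi_2^2)^{s_2}|\hat g(\xi)|^2\,d\xi .
\]
If $Y$ is a space of functions on $\R^2$, then $\|g\|_{Y(\Omega)}$ is the infimum of the $Y$ norms of all extensions of $g|_\Omega$. Our data are planar symmetric, that is, independent of $x_2$, on the disc
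\begin{equation}\label{disc}
\Omega_0=\{x\in\R^2:\ x_1^2+x_2^2\le 2x_1\}.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{kappa}. There are $\eta_0,C>0$, depending only on $A,\gamma,\mu_0,\kappa$, such that the following holds for $0<\eta\le\eta_0$ and $T_\eta^*=\eta$.

There are smooth initial data for \eqref{MHD}, planar symmetric on $\Omega_0$ and satisfying $\nabla\cdot H=0$, for which $(H_1-\kappa,\Phi)(\cdot,0)$ has compact support and
\begin{equation}\label{small}
\big\|(H_1-\kappa,\Phi)(\cdot,0)\big\|_{H^{\frac74}(\R^2)}\le C\eta .
\end{equation}
The Cauchy problem has a $C^\infty$ solution on the region
\[
\D(\Omega_0;T_\eta^*)=\bigcup_{0\le t<T_\eta^*}\Omega_t\times\{t\}
\]
defined in \eqref{domain}. This region is a domain of dependence: for every $T'<T_\eta^*$, any $C^1$ solution on $\D(\Omega_0;T_\eta^*)\cap\{t\le T'\}$ with the same data on $\Omega_0$ coincides with this one. Moreover:
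\begin{itemize}
\item[\textup{i)}] {\bf(Instantaneous shock formation)} We have $|\Phi|\le C\eta$ on $\D(\Omega_0;T_\eta^*)$, while $\|\nabla\Phi(\cdot,t)\|_{L^\infty(\Omega_t)}\to\infty$ as $t\to T_\eta^*$.
\item[\textup{ii)}] {\bf(Blow-up of the $H^1$ norm)} As $t\to T_\eta^*$,
\[
\|\nabla u_1(\cdot,t)\|_{L^2(\Omega_t)}\to\infty,\qquad
\|\nabla\varrho(\cdot,t)\|_{L^2(\Omega_t)}\to\infty .
\]
\item[\textup{iii)}] {\bf(Blow-up of fractional norms)} Let $Y=H^s$ with $s>\frac12$, or $Y=H^{\frac74-\epsilon,\epsilon}$ with $0\le\epsilon<\frac54$. Then the $Y(\Omega_t)$ norms of $u_1(\cdot,t)$ and $\varrho(\cdot,t)-1$ tend to infinity as $t\to T_\eta^*$.
\end{itemize}
\end{thm}

\begin{rmk}
The $H^{\frac74}$ norm dominates the $H^s$ norm for $s\le\frac74$ and the $H^{\frac74-\epsilon,\epsilon}$ norm for $0\le\epsilon\le\frac74$. Thus \eqref{small} holds in all these spaces, and Theorem \ref{main} contains the $H^{\frac74-}$, the anisotropic and the isotropic assertions of \cite[Theorem 1.1]{ACY}. It also gives $T_\eta^*\to0$ in the isotropic case, which is left open in \cite[Section 3]{ACY}.
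\end{rmk}

\begin{rmk}
The disc of planar symmetry in \cite{ACY} has radius comparable to $T_\eta^*$, whereas \eqref{disc} has radius one. Our solution is the restriction of a smooth plane wave on $\R^2\times[0,T_\eta^*)$. Hence smoothness and i)--iii) persist on any larger part of this slab where the data on $\Omega_0$ determine the solution, in particular on the maximal one. As in \cite{ACY}, nothing is asserted outside the domain of dependence.
\end{rmk}

\begin{rmk}
The data in \cite{ACY} excite all five characteristic families of the planar system. Controlling their interaction takes an eigenvector decomposition, a bootstrap argument, a second-order estimate and a separate treatment of $\kappa=0$. That analysis describes more general plane waves than ours, but the theorem does not need it. We excite one family, which satisfies Burgers' equation exactly. The magnetic field stays constant, so the divergence constraint is automatic. Two estimates remain: the scaling bound in Lemma \ref{norm} and the energy inequality in Appendix \ref{app}.
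\end{rmk}

The case $\kappa=0$ gives the corresponding result for the Euler equations; compare \cite[Theorem 1.2]{ACY}.

\begin{thm}\label{mainEuler}
Theorem \ref{main} holds for \eqref{Euler}, with both $(H_1-\kappa,\Phi)$ and $\Phi$ replaced by $(u,\varrho-1,S)$. The data can be taken irrotational and isentropic on all of $\R^2$.
\end{thm}

\subsection{Organization of the paper}
Section \ref{pre} introduces the simple wave and its domain of dependence. Section \ref{data} constructs the data and proves \eqref{small}. We prove shock formation in Section \ref{shock}, the blow-up of norms in Section \ref{ill}, and Theorem \ref{mainEuler} in Section \ref{secEuler}. Appendix \ref{app} contains the proof of local uniqueness. Besides calculus, we use only the embeddings $H^{\frac74}(\R^2)\subset L^\infty$ and $H^\sigma(\R)\subset C^{0,\sigma-\frac12}$ for $\frac12<\sigma\le1$, and the product estimate $\|ab\|_{H^{7/4}}\le C\|a\|_{H^{7/4}}\|b\|_{H^{7/4}}$ on $\R^2$ (see \cite[Lemma A.8]{Tao} for the latter).

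\section{Preliminaries}\label{pre}
Let $c=\sqrt{\partial_\varrho p}$ be the sound speed, write $\partial_i=\partial_{x_i}$, and set
\[
c_0=\sqrt{A\gamma},\qquad \beta=\frac{\gamma+1}{2},\qquad
\Theta(v)=\Big(1+\frac{\gamma-1}{2c_0}\,v\Big)^{\frac{2}{\gamma-1}} .
\]
When $S=0$ and $\varrho=\Theta(v)$, we have
\begin{equation}\label{Theta}
c=c_0+\frac{\gamma-1}{2}v,\qquad v+c=c_0+\beta v,\qquad \Theta'(v)=\frac{\varrho}{c}.
\end{equation}
By \eqref{kappa}, we can fix $\delta>0$ such that these states satisfy
\begin{equation}\label{delta}
c>0\quad\text{and}\quad \varrho c^2>\mu_0\kappa^2\qquad\text{for } |v|\le\delta .
\end{equation}

\subsection{Simple waves}
Let $T>0$, and let $f\in C^\infty(\R)$ satisfy
\begin{equation}\label{f}
\operatorname{supp}f\subset[-\tfrac14,\tfrac14],\qquad |f|\le\delta,\qquad |f'|\le\frac1{\beta T}.
\end{equation}
The characteristics and their Jacobian are
\[
X(z,t)=z+t\big(c_0+\beta f(z)\big),\qquad J(z,t)=\partial_zX=1+\beta tf'(z).
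\]
For $0\le t<T$ we have $0<1-t/T\le J\le2$, so $X(\cdot,t)$ is a diffeomorphism of $\R$. We can therefore define $v\in C^\infty(\R\times[0,T))$ by $v(X(z,t),t)=f(z)$. Differentiating this identity in $t$ and in $z$ gives
\begin{equation}\label{Burgers}
\partial_tv+(c_0+\beta v)\partial_1v=0,\qquad \partial_1v(X(z,t),t)=\frac{f'(z)}{J(z,t)} .
\end{equation}

\begin{lem}\label{wave}
The simple wave
\begin{equation}\label{simple}
u=(v(x_1,t),0),\qquad \varrho=\Theta(v(x_1,t)),\qquad H=(\kappa,0),\qquad S=0
\end{equation}
is a smooth solution of \eqref{MHD} on $\R^2\times[0,T)$.
\end{lem}

\begin{proof}
Since $H$ and $S$ are constant, the magnetic force vanishes and the entropy equation holds. The third equation reads $-\kappa(\partial_1v,0)+(\kappa,0)\partial_1v=0$. The equation for $u_2$ is trivial. By \eqref{Theta}, the left sides of the equations for $\varrho$ and $u_1$ are
\[
\frac{\varrho}{c}\big(\partial_tv+(v+c)\partial_1v\big)\qquad\text{and}\qquad
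\varrho\big(\partial_tv+(v+c)\partial_1v\big).
\]
Both vanish by \eqref{Burgers}.
\end{proof}

\subsection{The domain of dependence}
In the coordinates $(z,x_2)$, our domain consists of shrinking discs, all tangent to the line $z=0$ at the origin. Given $\Lambda>0$ with $\Lambda T\le\frac12$, put $R(t)=1-\Lambda t\in[\frac12,1]$ and
\begin{equation}\label{domain}
\begin{gathered}
B_t=\{(z,x_2):\ z^2+x_2^2\le2R(t)z\},\qquad
\Omega_t=\{(X(z,t),x_2):\ (z,x_2)\in B_t\},\\
\D(\Omega_0;T)=\bigcup_{0\le t<T}\Omega_t\times\{t\}.
\end{gathered}
\end{equation}
At $t=0$ this agrees with \eqref{disc}.

\begin{prop}\label{unique}
There is $\Lambda>0$, depending only on $A,\gamma,\mu_0,\kappa$, with the following property. Let $0<T'<T\le\frac1{2\Lambda}$, and let $f$ satisfy \eqref{f}. If a $C^1$ solution of \eqref{MHD} on $\D(\Omega_0;T)\cap\{t\le T'\}$ equals \eqref{simple} on $\Omega_0$ at $t=0$, then it equals \eqref{simple} throughout this set.
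\end{prop}

The proof is in Appendix \ref{app}. We fix this $\Lambda$ from now on.

\section{Construction of initial data}\label{data}
Choose an even function $\chi\in C_c^\infty((-1,1))$ with
\[
|\chi|\le1,\qquad \chi=-1\ \text{ on }[-\tfrac14,\tfrac14],\qquad \int\chi=0,
\]
and let $G(z)=\int_{-\infty}^z(z-y)\chi(y)\,dy$. Then $G''=\chi$. Also $G\in C_c^\infty((-1,1))$, because $\int\chi=\int y\chi=0$. Choose $\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[-2,2]$. For small $\eta>0$, set $T=T_\eta^*=\eta$, $N=\lceil\eta^{-4}\rceil$ and
\[
\varphi=\frac1{\beta TN}\sum_{j=1}^N\varphi_j,\qquad
\varphi_j(x)=16^{-j}\,G(4^jx_1)\,\psi(2^jx_2).
\]
The initial data are
\begin{equation}\label{initial}
u=\nabla\varphi,\qquad \varrho=\Theta(\partial_1\varphi),\qquad H=(\kappa,0),\qquad S=0 .
\end{equation}
The second derivatives $\partial_1^2\varphi_j$ add up to $-N$ at the origin. The next lemma shows that the $H^{\frac{11}4}$ norm of $\sum_j\varphi_j$ is only $O(\sqrt N)$.

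\begin{lem}\label{norm}
For small $\eta$, the data \eqref{initial} are smooth, equal the equilibrium outside a compact set, and satisfy $\nabla\cdot H=0$ and \eqref{small}.
\end{lem}

\begin{proof}
Let $g(x)=G(x_1)\psi(x_2)$. For $s\ge0$, rescaling the Fourier variables gives
\[
\|\varphi_j\|_{H^s}^2=16^{-2j}\,8^{-j}\int_{\R^2}(1+16^j\xi_1^2+4^j\xi_2^2)^s|\hat g(\xi)|^2\,d\xi
\le16^{j(s-\frac{11}4)}\|g\|_{H^s}^2 .
\]
Hence, by the Cauchy--Schwarz inequality, for $j\le k$,
\[
\big|\langle\varphi_j,\varphi_k\rangle_{H^{11/4}}\big|
\le\|\varphi_j\|_{H^{15/4}}\|\varphi_k\|_{H^{7/4}}\le C\,4^{j-k}.
\]
Summing over $j$ and $k$ yields $\|\sum_j\varphi_j\|_{H^{11/4}}^2\le CN$, and so
\[
\|\nabla\varphi\|_{H^{7/4}}\le\|\varphi\|_{H^{11/4}}\le\frac{C}{T\sqrt N}\le C\eta .
\]
In particular $\|\partial_1\varphi\|_{L^\infty}\le C\eta$, so $\varrho$ is well defined, smooth and positive. Near zero, $\Theta-1$ is a convergent power series without constant term. The product estimate in $H^{\frac74}$ then gives $\|\varrho-1\|_{H^{7/4}}\le C\eta$. The remaining claims hold because $\varphi\in C_c^\infty$, $\Theta(0)=1$ and $H$ is constant.
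\end{proof}

Define the profile $f(z)=\partial_1\varphi(z,0)$, so that
\begin{equation}\label{profile}
f(z)=\frac1{\beta TN}\sum_{j=1}^N4^{-j}G'(4^jz),\qquad
f'(z)=\frac1{\beta TN}\sum_{j=1}^N\chi(4^jz).
\end{equation}
Then $|f|\le C\eta$, and \eqref{profile} shows that $f$ satisfies \eqref{f} for small $\eta$.

\begin{lem}\label{planar}
On $\Omega_0$, the data \eqref{initial} coincide with the initial values of the simple wave \eqref{simple} with profile \eqref{profile}.
\end{lem}

\begin{proof}
Let $x\in\Omega_0$ and $1\le j\le N$. If $x_1\ge4^{-j}$, then $G$ vanishes near $4^jx_1$. If $x_1<4^{-j}$, then $(2^jx_2)^2\le2\cdot4^jx_1<2$, so $\psi=1$ near $2^jx_2$. In both cases $\nabla\varphi_j(x)=(4^{-j}G'(4^jx_1),0)$. Therefore $\nabla\varphi=(f(x_1),0)$ on $\Omega_0$.
\end{proof}

\section{Shock formation}\label{shock}
Take $\eta_0\le\frac1{2\Lambda}$ small enough for Section \ref{data} to apply. By Lemma \ref{wave} and Lemma \ref{planar}, the simple wave with profile \eqref{profile} is a smooth solution of the Cauchy problem on $\D(\Omega_0;T)$. By Proposition \ref{unique}, it is the only one. Since $|v|\le\sup|f|\le C\eta$, it satisfies $|\Phi|\le C\eta$.

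Let $\ell=4^{-N-1}$ and consider the rectangle
\[
\Sigma=\{(z,x_2):\ \ell/2\le z\le\ell,\ \ |x_2|\le\sqrt\ell/2\}.
\]
On $\Sigma$ we have $z^2+x_2^2\le z/2+z/2\le2R(t)z$. Thus $\Sigma\subset B_t$ for every $t<T$. Moreover, $\chi(4^jz)=-1$ on $\Sigma$ for all $j\le N$. By \eqref{profile} and \eqref{Burgers},
\begin{equation}\label{rate}
f'(z)=-\frac1{\beta T},\qquad J=\frac{T-t}{T},\qquad
\partial_1u_1(X(z,t),x_2,t)=-\frac1{\beta(T-t)}\qquad\text{on }\Sigma .
\end{equation}
The characteristics issuing from $[\ell/2,\ell]$ therefore meet at time $T=\eta$, and the gradient blows up along them. This proves i). In particular, no solution with the data \eqref{initial} is of class $C^1$ on $\R^2\times[0,\eta]$.

\section{Ill-posedness and norm inflation}\label{ill}
Since $dx_1=J\,dz$, formula \eqref{rate} gives
\[
\|\partial_1u_1(\cdot,t)\|_{L^2(\Omega_t)}^2
\ge\int_\Sigma\frac{J\,dz\,dx_2}{\beta^2(T-t)^2}
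=\frac{|\Sigma|}{\beta^2T(T-t)}\longrightarrow\infty\qquad\text{as }t\to T .
\]
The same divergence holds for $\partial_1\varrho=\Theta'(v)\partial_1u_1$, because $\Theta'$ has a positive lower bound on $[-\delta,\delta]$. This proves ii).

Each space $Y$ in iii) embeds in $H^{\sigma,0}=L^2(\R_{x_2};H^\sigma(\R_{x_1}))$ for some $\sigma\in(\frac12,1]$. By \eqref{rate}, the interval $[X(\ell/2,t),X(\ell,t)]$ has length $\ell(T-t)/(2T)$. Across it, $u_1$ and $\varrho-1$ change by nonzero amounts that do not depend on $t$. Let $g\in Y$ be an extension of either function from $\Omega_t$. The embedding $H^\sigma(\R)\subset C^{0,\sigma-\frac12}$ gives
\[
\|g(\cdot,x_2)\|_{H^\sigma(\R)}\ge a\,(T-t)^{\frac12-\sigma}\qquad\text{for a.e. }|x_2|\le\sqrt\ell/2,
\]
where $a>0$ is independent of $t$, $x_2$ and $g$. Squaring and integrating in $x_2$ proves iii). The proof of Theorem \ref{main} is complete.\qed

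\section{Ill-posedness for the 2D compressible Euler equations}\label{secEuler}
Take $\kappa=0$. Then $H\equiv0$ in both \eqref{simple} and \eqref{initial}, so the simple wave solves \eqref{Euler}. Every solution of \eqref{Euler} is a solution of \eqref{MHD} with $H\equiv0$, so Proposition \ref{unique} applies to it. Finally, the data \eqref{initial} have $u=\nabla\varphi$ and $S=0$ on all of $\R^2$. This proves Theorem \ref{mainEuler}.\qed

\begin{rmk}
Since the initial vorticity vanishes, the lifespan of smooth Euler flows has no lower bound in terms of the $H^{\frac74}$ norm of $(u,\varrho-1)$ together with any norm of the vorticity. In this sense the condition $s>\frac74$ in \cite{Zhang1,Zhang2} is optimal. If nonzero vorticity and entropy are desired, one may add small test functions supported outside $\Omega_0$ to the initial values of $u$ and $S$. By Proposition \ref{unique}, this does not change the solution in $\D(\Omega_0;T_\eta^*)$.
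\end{rmk}

\appendix
\section{Finite speed of propagation around the simple wave}\label{app}
We prove Proposition \ref{unique} in two steps.

\medskip
{\bf Step 1. The energy and its flux.}
The first and last equations of \eqref{MHD} imply
\[
\frac1{\varrho c^2}(\partial_t+u\cdot\nabla)p+\nabla\cdot u=0 .
\]
With this equation in place of the first one, the unknown $U=(p,u,H,S)$ solves a system $\sum_{\alpha=0}^2M_\alpha(U)\partial_\alpha U=0$, where $\partial_0=\partial_t$ and the matrices $M_\alpha$ are smooth on $\{p>0\}$.

Let $U$ be the given $C^1$ solution. Let $\bar U$ be the simple wave, with density $\bar\varrho$ and sound speed $\bar c$. The difference $W=U-\bar U=(q,w,h,S)$ satisfies
\[
\sum_\alpha M_\alpha(\bar U)\partial_\alpha W=\sum_\alpha\big(M_\alpha(\bar U)-M_\alpha(U)\big)\partial_\alpha U=O(|W|)
\]
on the compact set $\D(\Omega_0;T)\cap\{t\le T'\}$. In this appendix, the constants in $O(\cdot)$ may depend on $U$, $\bar U$ and $T'$. With $D=\partial_t+v\partial_1$, the system reads
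\[
\begin{aligned}
(\bar\varrho\bar c^2)^{-1}Dq+\nabla\cdot w&=O(|W|),\\
\bar\varrho\,Dw+\nabla(q+\mu_0\kappa h_1)-\mu_0\kappa\,\partial_1h&=O(|W|),\\
Dh-\kappa\,\partial_1w+(\kappa,0)\,\nabla\cdot w&=O(|W|),\\
DS&=O(|W|).
\end{aligned}
\]
Multiplying these equations by $2q$, $2w$, $2\mu_0h$, $2S$ and adding, we obtain
\begin{equation}\label{energy}
\partial_tE+\partial_1F_1+\partial_2F_2=O(E),
\end{equation}
where
\[
\begin{gathered}
E=\frac{q^2}{\bar\varrho\bar c^2}+\bar\varrho|w|^2+\mu_0|h|^2+S^2,\\
F_1=vE+2qw_1-2\mu_0\kappa h_2w_2,\qquad F_2=2(q+\mu_0\kappa h_1)w_2 .
\end{gathered}
\]
Let $Q=(v+\bar c)E-F_1$. Completing squares gives
\[
Q=\frac{(q-\bar\varrho\bar cw_1)^2}{\bar\varrho\bar c}
+\frac{\mu_0(\bar ch_2+\kappa w_2)^2}{\bar c}
+\frac{\bar\varrho\bar c^2-\mu_0\kappa^2}{\bar c}\,w_2^2
+\bar c\,(\mu_0h_1^2+S^2).
\]
By \eqref{delta}, $Q$ is nonnegative and controls $w_2^2$, uniformly for $|v|\le\delta$. Since $F_2$ contains the factor $w_2$, there is $K>0$, depending only on $A,\gamma,\mu_0,\kappa$, such that
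\begin{equation}\label{key}
0\le Q\le KE,\qquad F_2^2\le KEQ .
\end{equation}
We take $\Lambda=3K$.

\medskip
{\bf Step 2. Integration over the shrinking discs.}
We change to the coordinates $(z,x_2,t)$, where $x_1=X(z,t)$. Since $\partial_tX=v+\bar c$ and $\partial_tJ=\partial_z(v+\bar c)$, equation \eqref{energy} becomes
\[
\partial_t(JE)-\partial_zQ+\partial_2(JF_2)=O(JE),
\]
where $\partial_t$ is now taken at fixed $z$. The point of $\partial B_t$ with outer unit normal $n=(n_1,n_2)$ is $R(t)(1+n_1,n_2)$, and its normal velocity is $-\Lambda(1+n_1)$. The divergence theorem therefore gives
\begin{equation}\label{Gronwall}
\frac{d}{dt}\int_{B_t}JE=O\Big(\int_{B_t}JE\Big)+\int_{\partial B_t}b,\qquad
b=n_1Q-n_2JF_2-3K(1+n_1)JE .
\end{equation}

We claim that $b\le0$. By \eqref{key}, $J\le2$ and $n_2^2=(1-n_1)(1+n_1)\le2(1+n_1)$, we have
\[
|n_2JF_2|\le\tfrac12Q+\tfrac12Kn_2^2J^2E\le\tfrac12Q+2K(1+n_1)JE .
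\]
Hence
\[
b\le(n_1+\tfrac12)Q-K(1+n_1)JE .
\]
If $n_1\le-\frac12$, both terms are nonpositive. If $n_1>-\frac12$, then $z=R(t)(1+n_1)>\frac14$ lies outside the support of $f$. There $J=1$, and $b\le0$ follows from $0\le Q\le KE$. This proves the claim.

Since $E=0$ on $B_0$ at $t=0$, Gr\"onwall's inequality and \eqref{Gronwall} give $\int_{B_t}JE=0$ for $0\le t\le T'$. As $J>0$, we conclude that $W=0$. The density is a function of $p$ and $S$, so the two solutions coincide.\qed

\begin{thebibliography}{99}

\bibitem{ACY} X. An, H. Chen and S. Yin, \emph{The Cauchy problems for the 2D compressible Euler equations and ideal MHD system are ill-posed in $H^{\frac74}(\mathbb{R}^2)$}, arXiv:2206.14003.

\bibitem{ACY3} X. An, H. Chen and S. Yin, \emph{Low regularity ill-posedness and shock formation for 3D ideal compressible MHD}, arXiv:2110.10647.

\bibitem{BL} J. Bourgain and D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. 201 (2015), 97--157.

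\bibitem{CDK} E. Chiodaroli, C. De Lellis and O. Kreml, \emph{Global ill-posedness of the isentropic system of gas dynamics}, Comm. Pure Appl. Math. 68 (2015), 1157--1190.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, New York, 1948.

\bibitem{Fri} K. O. Friedrichs, \emph{Symmetric hyperbolic linear differential equations}, Comm. Pure Appl. Math. 7 (1954), 345--392.

\bibitem{John} F. John, \emph{Formation of singularities in one-dimensional nonlinear wave propagation}, Comm. Pure Appl. Math. 27 (1974), 377--405.

\bibitem{Lind96} H. Lindblad, \emph{Counterexamples to local existence for semi-linear wave equations}, Amer. J. Math. 118 (1996), 1--16.

\bibitem{Lind98} H. Lindblad, \emph{Counterexamples to local existence for quasilinear wave equations}, Math. Res. Lett. 5 (1998), 605--622.

\bibitem{LW} M. Liu and C. Wang, \emph{Concerning ill-posedness for semilinear wave equations}, arXiv:1811.00929.

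\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{Ohl} G. Ohlmann, \emph{Ill-posedness of a quasilinear wave equation in two dimensions for data in $H^{\frac74}$}, arXiv:2107.03732.

\bibitem{Riemann} B. Riemann, \emph{\"Uber die Fortpflanzung ebener Luftwellen von endlicher Schwingungsweite}, Abh. K\"onigl. Ges. Wiss. G\"ottingen 8 (1860), 43--65.

\bibitem{ST} H. F. Smith and D. Tataru, \emph{Sharp local well-posedness results for the nonlinear wave equation}, Ann. of Math. 162 (2005), 291--366.

\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{Zhang1} H. Zhang, \emph{Low regularity solutions of two-dimensional compressible Euler equations with dynamic vorticity}, arXiv:2012.01060.

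\bibitem{Zhang2} H. Zhang, \emph{Improved local well-posedness in Sobolev spaces for two-dimensional compressible Euler equations}, arXiv:2512.08581.

\end{thebibliography}
\end{document}
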